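\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{iconj}{Conjecture}
\newtheorem{ithm}[iconj]{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
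\title{Period relations for limits of discrete series from a single central $L$-value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh's archimedean motivic action conjecture compares the Petersson norms of rational coherent cohomology classes coming from different members of an $L$-packet. His main theorem deduces it for $\mathrm{Sp}_4$ and $\mathrm{SU}(2,1)$ from standard conjectures on periods, up to an archimedean zeta integral. We give a simpler proof, which treats both groups and all weights together. A Fourier coefficient of the holomorphic form provides a Hecke character, and the central value of the corresponding twist computes every period in the statement. This value is nonzero by construction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

According to Prasanna and Venkatesh \cite{PV}, a Hecke eigensystem occurs in several cohomological degrees because the motivic cohomology of its adjoint motive acts. Oh \cite{Oh} extended this prediction to the coherent cohomology of Shimura varieties, where the degrees are carried by different limits of discrete series. Suppose that a finite part $\Pi_f$ occurs only in $H^0$ and $H^1$ of an automorphic vector bundle, through a holomorphic form $f_\hol$ and a generic form $f_\gen$. Under Beilinson's conjectures the prediction reads as follows.

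\begin{iconj}[{\cite[Conjecture 2.15]{Oh}}]
If the classes of $f_\hol$ and $f_\gen$ are defined over $\Qb$, then
\[
\frac{\|f_\hol\|^2}{\|f_\gen\|^2}\sim_{\Qb^\times}
\left|\pi^{-1}\frac{L_\infty(1,\Pi,\Ad)}{L_\infty(0,\Pi,\Ad)}\cdot
\frac{L(1,\Pi,\Ad)}{\vol F^1H_\dR(\Ad\Pi)}\right|^2 .
\]
\end{iconj}

The main theorem of \cite{Oh} (Theorem 2, stated precisely as Theorem 2.18) gives this for Siegel threefolds and Picard surfaces, up to a factor made of a power of $\pi$ and an unevaluated archimedean integral. We reprove it. Write $a\approx b$ if $a/b\in\pi^n\Qb^\times$ with $n\in\bQ$ depending only on the group and the weight. The quotient of archimedean $L$-factors above, read in leading terms, is $\approx1$.

\begin{ithm}\label{main}
Let $G$ be $\mathrm{PGSp}_4$ or a quasi-split $\UU(2,1)$ over $\bQ$. Let $\Pi_\hol$ and $\Pi_\gen$ be cuspidal representations with the same finite part, whose infinity types are the holomorphic and generic limits of discrete series contributing to $H^0$ and $H^1$ of one bundle. Suppose that $\Pi_\gen$ is globally generic. Assume the existence of motives, the Lapid--Mao conjecture and the critical case of Beilinson's conjectures (Assumption \ref{hyp}). If $f_\hol\in\Pi_\hol$ and $f_\gen\in\Pi_\gen$ define nonzero classes over $\Qb$, then
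\[
\frac{\|f_\hol\|^2}{\|f_\gen\|^2}\approx\frac1{|Z_\infty|^2}
\left|\frac{L(1,\Pi,\Ad)}{\vol F^1H_\dR(\Ad\Pi)}\right|^2 .
\]
Here $Z_\infty$ is the archimedean zeta integral \eqref{Z}. It is nonzero and depends only on the weight.
\end{ithm}

These are the groups on which the arguments of \cite{Oh} for $\mathrm{Sp}_4$ and $\mathrm{SU}(2,1)$ take place: they use the spinor and base change $L$-functions, and the special Bessel period assumed there requires a trivial central character. As in \cite{Oh}, the archimedean factor is not evaluated. We do not need newforms, the nonvanishing of a special Bessel period, or the local conditions of \cite[Assumption 2.5]{Oh}.

\subsection{Comparison of periods through one central value}
Put $A=|L(1,\Pi,\Ad)|$. We find a Hecke character $\xi$ of an imaginary quadratic field $F$ for which $L=|L(\frac12,\Pi_F\otimes\xi^{-1})|$ is nonzero, where $\Pi_F$ is the transfer to $\GL_4$ or $\GL_3$ over $F$. We then prove
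\begin{align}
\|f_\hol\|^2&\approx \varpi^{-1}A/L,\tag{A}\label{A}\\
\|f_\gen\|^2&\approx |Z_\infty|^2\,\varpi^{2w-4}L^2/A,\tag{B}\label{B}\\
|\vol F^1H_\dR(\Ad\Pi)|^2&\approx\varpi^{2w-3}L^3.\tag{C}\label{C}
\end{align}
The integer $w$ is the weight parameter, and $\varpi$ is a CM period for $\UU(2,1)$ and is $1$ for $\mathrm{PGSp}_4$. The theorem follows by division.

The point is to take $\xi$ from an \emph{extreme weight component} of a Fourier coefficient of $f_\hol$. Its infinity type is then exactly the one for which $L$ is also the integral of $f_\gen$ over a divisor against a \emph{holomorphic} form, built from a weight one Eisenstein series. As a result, no nonvanishing hypothesis or theorem for twisted central values is needed. Nearly holomorphic forms and Hodge splittings do not appear. Deligne's period of this one twist is a ratio of two determinants, which replaces the two period matrix calculations of \cite{Oh}.

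\subsection{Relation to earlier work}
The plan of using a refined Gan--Gross--Prasad formula for $H^0$, and the Lapid--Mao formula with a cup product for $H^1$, is Oh's, following \cite{PV}. We use no result of \cite{Oh}. The refined formulas are quoted from Furusawa--Morimoto \cite{FM} and from the preprints of Boisseau--Lu--Xue \cite{BLX}, in place of the earlier results of this kind quoted in \cite{Oh}. In the unitary case, \cite[Theorem 4.2]{Oh} infers that the untwisted central value is nonzero from cuspidality and temperedness. We do not know how to justify that step, and the choice of $\xi$ avoids it.

For paramodular Siegel forms, Horawa and Prasanna \cite{HP} prove a finer statement about rational classes. They use Deligne's conjecture for two quadratic twists and a nonvanishing theorem of Radziwi\l\l{} and Yang. Testing rationality by cup products goes back to Harris \cite{Ha90}, and was carried out for Novodvorsky's integral in \cite{LPSZ}. Lemma \ref{hodge} is a form of Harris's expression of Deligne periods by quadratic periods \cite{Ha97}. Our treatment of theta functions follows Shimura \cite{Shi}.

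\subsection{Summary}
In \S\ref{setup} we fix rational structures and state the hypotheses. In \S\ref{proof} we prove \eqref{A}, \eqref{B} and \eqref{C}. Appendix \ref{local} checks that certain local factors are algebraic or nonzero. Checks of this kind are left implicit in \cite{Oh}.

\subsection{Notation}
We write $[G]=G(\bQ)\backslash G(\bA)$ and $e(x)=e^{2\pi ix}$. Let $\psi$ be the character of $\bA/\bQ$ with $\psi_\infty=e$, and $\varepsilon$ the quadratic character of $F$. Global measures are Tamagawa measures, and compact open subgroups have algebraic volume. ``Rational'' means defined over $\Qb\subset\bC$. From $L$-functions we omit a sufficiently large finite set $\Sigma$ of primes, and the factor at infinity. The omitted Euler factors are nonzero algebraic numbers at the points we use.

\section{Coherent cohomology and the working hypothesis}\label{setup}

\subsection{The two cases}
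We refer to the symplectic case as (S) and the unitary case as (U). Let $X$ be the Shimura variety of $G$, of dimension $d$, and let $V$ be the bundle in Theorem \ref{main}. It depends on an integer $w\ge1$, which is odd in (S).
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
 &(S), $d=3$&(U), $d=2$\\\hline
domain&$\operatorname{Im}\left(\begin{smallmatrix}z&u\\u&\tau\end{smallmatrix}\right)>0$&$\operatorname{Im}z>|u|^2$\\\hline
$V$&Siegel weight $(w+1,2)$&$\Sym^{w-1}\Omega^1_X\otimes\omega^{3-w}$\\\hline
holomorphic minimal $K$-type&$(w+1,2)$&$(w,1;-1)$\\\hline
generic minimal $K$-type&$(w+1,0)$&$(w,0;0)$\\\hline
subgroup $H$&$(\GL_2\times_{\det}\GL_2)/\GL_1$&$\UU(1,1)$\\\hline
\end{tabular}
\end{center}
In (U), $\omega^3=K_X$, and $H$ acts on the first and third coordinates. We have twisted by a character of the determinant to make the Harish-Chandra parameter $(w,0,0)$, which changes neither side of the theorem. In this case $F$ is the field defining $G$, and $\varpi=|\eta(\tau_0)|^2$ for a point $\tau_0\in F$ of the upper half plane. Its class modulo $\Qb^\times$ is independent of $\tau_0$. In (S) we put $\varpi=1$, and $F$ will be chosen later.

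In both cases $u=0$ defines a Shimura variety $Y\to X$ for $H$, of codimension one. Let $\cN$ be its normal bundle.

\subsection{Rational structures}
Cohomology is taken with canonical extensions on toroidal compactifications, in the limit over levels. It is computed by automorphic forms \cite{Su}. By the classification of the discrete spectrum \cite{Art,Rog}, the eigensystem of $\Pi_f$ occurs only in cusp forms, and $\Pi_\hol$ and $\Pi_\gen$ have multiplicity one. Thus $\Pi_f$ occurs once in each of $H^0(X,V)$ and $H^1(X,V)$, as a direct summand over $\Qb$.

Call a form $f_{\rm fin}\otimes v$ in $\Pi_\hol$ or $\Pi_\gen$ \emph{rational} if the class of $f_{\rm fin}$ is rational and $v$ is an algebraic weight vector of the minimal $K$-type. By Schur's lemma, the invariant Hermitian form on a $\Qb$-model of $\Pi_f$ is a multiple of a $\Qb$-valued one. Hence
\begin{equation}\label{schur}
\langle f',f\rangle\in\Qb\cdot\|f\|^2\quad\text{for rational forms $f,f'$ in the same representation.}
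\end{equation}
In particular it suffices to prove \eqref{A} and \eqref{B} for one nonzero rational form each. We may also rescale the $\Qb$-structure of $V$, since this multiplies $f_\hol$ and $f_\gen$ by the same number.

\begin{lem}\label{rat}
After such a rescaling, the following hold.
\begin{enumerate}
\item Let $f\in H^0(X,V)$ be rational. In \textup{(S)} its Fourier coefficients are algebraic. In \textup{(U)}, if $f^{\rm top}(z,u)$ is its coefficient of $dz^{w-1}$, then $f^{\rm top}(z,0)$ has algebraic Fourier coefficients.
\item The bundle $V|_Y\otimes\cN$ contains the line bundle of modular forms of weight $(1,w)$ in \textup{(S)}, and of weight $1$ in \textup{(U)}. If such a form $g$ has algebraic Fourier coefficients, then $\varpi^{w-2}g$ is a rational section, up to a power of $\pi$ depending only on $w$.
\end{enumerate}
\end{lem}

\begin{proof}
In (S), part (1) is the $q$-expansion principle. On $Y$ the Hodge bundle is $\omega_1\oplus\omega_2$, so $V|_Y\supset\omega_1^2\omega_2^{w+1}$, and $\cN^\vee=\omega_1\omega_2$ by Kodaira--Spencer. This gives (2).

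In (U), the bundles $\Omega^1_Y$, $\cN^\vee$ and $\omega$ have weights $2,1,1$ on the modular curve $Y$. The bundle $V|_Y$ has the quotient $(\Omega_Y^1)^{w-1}\omega^{3-w}$, and $V|_Y\otimes\cN$ has the subbundle $(\cN^\vee)^{w-2}\omega^{3-w}$. An isomorphism of line bundles on a connected projective curve is unique up to a scalar. So the rational structures of these bundles can be compared with those of modular forms at a single cusp. There $2\pi i\,dz$ is a rational basis of $\Omega_Y^1(\log)$. The curve $Y$ meets the boundary of $X$ transversally, in an elliptic curve with CM by $F$, whose lattice in the coordinate $u$ is algebraic. Hence $\pi\varpi\,du$ is a rational basis of $\cN^\vee$. Rescale $V$ so that $dz^{w-1}$ times the standard frame of $\omega^{3-w}$ is rational at the cusp. Both parts follow.
\end{proof}

\subsection{The working hypothesis}
The following are the parts of \cite[Assumption 2.22]{Oh} that we use.

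\begin{ass}\label{hyp}\hfill
\begin{enumerate}
\item \emph{Motives.} There is a pure polarized motive $M$ with coefficients in $\Qb$ having the local parameters of $\Pi$. In (S) it has rank $4$ over $\bQ$, and $\Ad\Pi$ is a Tate twist of $\Sym^2M$. In (U) it has rank $3$ over $F$, and $\Ad\Pi$ is the trace zero part of $M\otimes M^\vee$. In particular $\Pi$ is tempered, as is also used in \cite{Oh}.\footnote{At a ramified prime, combine the integrality of Frobenius weights with the Jacquet--Shalika bound, as in \cite[Corollary VII.1.11]{HT}.}
\item \emph{Deligne's conjecture} \cite{Del}, the critical case of Beilinson's: $L(R,0)\in\Qb\cdot c^+(R)$ for a critical motive $R$ over $\bQ$.
\item \emph{The Lapid--Mao conjecture} \cite{LM}. For $f=f_{\rm fin}\otimes v\in\Pi_\gen$ rational, write its Whittaker function as $c\,W_\infty W_{\rm fin}$ with $W_{\rm fin}$ algebraic-valued. Then
\begin{equation}\label{LM}
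|c|^2\approx\|f\|^2/A .
\end{equation}
Here $|W_\infty(g)|^2$ is the regularized Whittaker integral of $n\mapsto\langle ngv,gv\rangle/\|v\|^2$.
\end{enumerate}
\end{ass}
Such a $W_{\rm fin}$ exists by uniqueness of Whittaker models. The finite local factors of \cite{LM} are finite sums of algebraic numbers, which is why they do not appear in \eqref{LM}.

\section{The three period relations}\label{proof}

\subsection{Holomorphic periods via Fourier coefficients}
We first state the refined Gan--Gross--Prasad formula, in a notation that covers both cases.

In (S), let $N$ be the Siegel unipotent radical and $S$ a positive definite rational binary form with splitting field $F$. The character $\psi_S=\psi(\tr S\,\cdot)$ of $N$ is fixed by a torus $T=F^\times/\bQ^\times$. For a character $\xi$ of $[T]$, put $\Theta(nt)=\psi_S(n)\xi(t)$.

In (U), let $N$ be the Heisenberg unipotent radical and $T=\UU(1)$ the middle diagonal torus. Take $m\in\bQ_{>0}$ and a Hecke character $\xi$ of $F$ restricting to $\varepsilon$. They determine a Weil representation of $NT$ in which the center of $N$ acts by $\psi(m\,\cdot)$. Let $\Theta=\Theta_\phi$ be the theta series of a Schwartz function $\phi$ on $\bA$.

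For factorizable $\Theta$, and factorizable $\varphi$ in a tempered cuspidal representation, the formula is
\begin{equation}\label{GGP}
\frac{\bigl|\int_{[NT]}\varphi\,\ov\Theta\bigr|^2}{\|\varphi\|^2\|\Theta\|^2}
=C\,\frac{L(\frac12,\Pi_F\otimes\xi^{-1})}{L(1,\Pi,\Ad)}\prod_{v\in\Sigma\cup\{\infty\}}\alpha_v,
\qquad
\alpha_v=\int_{T_v}\!\int_{N_v}
\frac{\langle nt\varphi_v,\varphi_v\rangle\ov{\langle nt\Theta_v,\Theta_v\rangle}}{\|\varphi_v\|^2\|\Theta_v\|^2}\,dn\,dt .
\end{equation}
See \cite[Theorem 1.2]{FM} for (S) and \cite{BLX} for (U). The integral over $N_v$ is regularized; for finite $v$ it is the stable value of the integrals over large compact open subgroups. The constant $C$ is made of measure constants and critical Dirichlet $L$-values, so $C\approx1$.

\begin{prop}\label{propA}
There is a character $\xi$ as above, with $\xi_\infty(x)=(x/|x|)^{w-1}$ in \textup{(S)} and $\xi_\infty(x)=x/|x|$ in \textup{(U)}, such that $L\neq0$ and \eqref{A} holds.
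\end{prop}

\begin{proof}
We will find a rational form $f\in\Pi_\hol$, an element $a\in G(\bR)$ with algebraic entries, and $\Theta$ with algebraic norm and algebraic finite part, such that
\begin{equation}\label{P}
\int_{[NT]}f(nta)\,\ov{\Theta(nt)}\,dn\,dt\ \in\ e^{-2\pi(d-1)}\varpi^{-1/2}\,\Qb^\times .
\end{equation}
Then every factor in \eqref{GGP} is nonzero for $\varphi=af$. The $\alpha_p$ are algebraic and $\alpha_\infty\approx e^{-4\pi(d-1)}$ (Lemmas \ref{alphap} and \ref{alphainf}), so \eqref{A} follows. We use twice that a nonzero automorphic form is nonzero on $G(\bA_f)$, because $G(\bQ)$ is dense in $G(\bR)$.

\emph{Case} (S). The Fourier coefficients $b(S)$ of a section of $V$ are binary forms of degree $w-1$. We claim that, for some rational section in $\Pi_\hol$, some $b(S)$ is not divisible by the quadratic form $S$. Otherwise the remainder of $s_{11}^w\,b(S)(x,1)$ modulo $S(x,1)$ always vanishes. This remainder is a nonzero expression, polynomial in $S$ and linear in $b(S)$. So one nonzero differential operator with constant coefficients kills all the sections. Evaluation at $i1_2$ gives a nonzero vector of the generalized Verma module of weight $(w+1,2)$ whose image in $\Pi_\hol$ vanishes on $G(\bA_f)$. That module is irreducible \cite[\S2]{PSS}, a contradiction.

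Thus $b(S)$ is nonzero at an isotropic vector of $S$. Choose $a$ in the Siegel Levi carrying $S$ to $1_2$ and this isotropic line to the line of $(1,i)$. Let $f$ be the component of the section given by evaluation at $(1,i)$. The function
\[
t\longmapsto\int_{[N]}f(nta)\,\ov{\psi_S(n)}\,dn
\]
on the compact group $[T]$ is nonzero. It transforms under $T(\bR)$ by $(x/|x|)^{w-1}$, for a suitable embedding of $F$. On $T(\bA_f)$ it takes values in $e^{-4\pi}\Qb$, by Lemma \ref{rat}(1). Take for $\xi$ any character occurring in it. The integral \eqref{P} is then a nonzero finite $\Qb$-linear combination of these values.

\emph{Case} (U). Let $f$ be a rational form of weight $(w,1;-1)$, which corresponds to the scalar holomorphic function $f^{\rm top}$. After a translation by $G(\bA_f)$, it has a nonzero Fourier--Jacobi coefficient of some index $m>0$. Let $a$ be the diagonal element taking $(i,0)$ to $(i/m,0)$. By the Stone--von Neumann theorem and holomorphy, the index $m$ part of $n\mapsto f(na)$ is $\Theta_{\phi_\infty\otimes\phi_0}$. Here $\phi_0\in\mathcal S(\bA_f)$, and $\phi_\infty(r)=e(\tau_0r^2)$ is the vacuum vector, with $\tau_0\in F$.

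By Lemma \ref{rat}(1), applied to translates of $f$, this function takes values in $e^{-2\pi}\Qb$ on $N(\bA_f)$. On the other hand, for algebraic $\phi$ the values of $\Theta_{\phi_\infty\otimes\phi}$ on $N(\bA_f)$ are values at $\tau_0$ of weight $\frac12$ theta series with algebraic coefficients. They lie in $\varpi^{1/2}\Qb$ by complex multiplication. Since these values determine $\phi$ linearly, we get $\phi_0=e^{-2\pi}\varpi^{-1/2}\phi$ with $\phi$ algebraic.

Put $\Theta=\Theta_{\phi_\infty\otimes\phi}$, for any $\xi$. The function $t\mapsto\int_{[N]}f(nta)\ov{\Theta(nt)}\,dn$ on $[T]$ is nonzero. On $T(\bA_f)$ it is an inner product of Schwartz functions, so the last paragraph, applied to $tf$, puts its values in $e^{-2\pi}\varpi^{-1/2}\Qb$. Let $\nu$ be a character occurring in it. Replacing $\xi(x)$ by $\xi(x)\nu(x/\bar x)$ multiplies $\Theta$ by $\nu$, and gives \eqref{P}. Finally, $T(\bR)$ acts on $f$ with weight $1$, and on the vacuum with weight $(k+1)/2$ if $\xi_\infty=(x/|x|)^k$. Hence $k=1$.
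\end{proof}

\subsection{Generic periods via a cohomological period integral}
Keep this $\xi$. Let $E(s)$ be a weight one Eisenstein series with algebraic section at the finite places. In (S) it lives on $\GL_2$ and is induced from $\diag(x,y)\mapsto\varepsilon(y)|x/y|^s$. In (U) it lives on $H$ and is induced from $\diag(x,\bar x^{-1})\mapsto\xi(x)|x|_F^s$. In both cases $E(\frac12)$ is one of Hecke's holomorphic Eisenstein series of weight one, and has algebraic Fourier coefficients. Put
\[
g=E(\tfrac12)\boxtimes\theta\quad\text{in (S)},\qquad g=E(\tfrac12)\quad\text{in (U)}.
\]
Here $\theta$ is a holomorphic form with algebraic coefficients in the automorphic induction of $\xi$ to $\GL_2$. By Proposition \ref{propA}, $\theta$ has weight $w$, and in (U) the form $g$ has weight $(1;0)$ under $\UU(1)\times\UU(1)$.

So $g$ is a form as in Lemma \ref{rat}(2). Moreover the generic minimal $K$-type contains a vector $v$ with the same weight on $H$, namely $(1,w)$ in (S) and $(1,w-1;0)$ in (U). For a rational form $f=f_{\rm fin}\otimes v\in\Pi_\gen$, set
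\[
I=\int_{[H]}f\,\ov g .
\]

\begin{prop}\label{propB}
Relation \eqref{B} holds.
\end{prop}

\begin{proof}
We evaluate $I$ in two ways. First, it is the value at $s=\frac12$ of the integral of Novodvorsky in (S), and of Gelbart and Piatetski-Shapiro in (U). For factorizable data, and with $c$ as in \eqref{LM}, these integrals unfold to
\[
c\,\frac{L(s,\Pi_F\otimes\xi^{-1})}{L(2s,\varepsilon)}\,Z_\infty(s)\prod_{p\in\Sigma}Z_p(s),
\]
up to a measure constant $\approx1$. Each $Z_p(s)$ is a rational function of $p^{-s}$, converges for $\operatorname{Re}s>0$ for tempered data, and is nonzero at $\frac12$ for suitable data. See \cite{Nov} and \cite[\S8]{LPSZ}, where $\theta$ may be Eisenstein, and \cite{GPS,Bar}. By linearity the suitable data can be taken algebraic. The coefficients of $Z_p$ as a series in $p^{-s}$ are then finite sums of algebraic numbers, so $Z_p(\frac12)\in\Qb^\times$. The factor at infinity is
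\begin{equation}\label{Z}
Z_\infty=\begin{cases}
\displaystyle\int_0^\infty\!\!\int_0^\infty W_\infty(\diag(x,y,x^{-1},y^{-1}))\,x^{-1}y^{w-2}e^{-2\pi y^2}\,d^\times x\,d^\times y&\text{in (S)},\\[10pt]
\displaystyle\int_0^\infty W_\infty(\diag(t,1,t^{-1}))\,t^{-1}\,d^\times t&\text{in (U)}.
\end{cases}
\end{equation}
We may fix the Whittaker character in \eqref{Z} once and for all, since an algebraic change of it alters $|Z_\infty|$ by an algebraic factor. By Lemma \ref{zeta}, $Z_\infty\ne0$. As $L\ne0$, we have $I\ne0$, and \eqref{LM} gives
\begin{equation}\label{I1}
|I|^2\approx|Z_\infty|^2L^2\,\|f\|^2/A .
\end{equation}

Second, consider the Gysin map $\gamma:H^0(Y,V|_Y\otimes\cN)\to H^1(X,V)$. It is Serre dual to pullback, and so is defined over $\Qb$. Let $f^*$ be the conjugate Hodge star of the harmonic form attached to $f$. It is rapidly decreasing, so it defines a class in the Serre dual of $H^1(X,V)$, and its pullbacks and Serre pairings are computed by restricting and integrating forms \cite{Ha89,Ha90}. Pairing with $f^*$ factors through the $\Pi_f$-summand, where it is the Petersson product with $f$. By \eqref{schur}, its nonzero values on rational classes are $\approx\|f\|^2$.

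The pairing of $\gamma(g)$ with $f^*$ is the integral of $g\,f^*$ over $Y$, which is $\approx\ov I$. Indeed, the integrand involves only the component of the harmonic form along $d\bar u$ and the line of Lemma \ref{rat}(2). That component is a nonzero algebraic multiple of $f$, because the minimal $K$-type is the Cartan component of $\mathfrak p_-\otimes V^\vee$, and projection to it is multiplication of binary forms. Lemma \ref{rat}(2) now gives
\begin{equation}\label{I2}
\varpi^{w-2}|I|\approx\|f\|^2 .
\end{equation}
Eliminating $I$ from \eqref{I1} and \eqref{I2} gives \eqref{B}.
\end{proof}

\subsection{Hodge-linear algebra}
Let $R$ be a pure polarized motive over $F$ with coefficients in $\Qb$. Let $R_\sigma$ and $R_{\bar\sigma}$ be its complex realizations at the two embeddings of $F$. Their Hodge components have $\Qb$-structures, as graded pieces of de Rham cohomology. For a sum $U$ of Hodge components of $R_\sigma$, put
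\[
Q(U)=|\det(F_\infty:U\to F_\infty U)|,
\]
computed in rational bases, where $F_\infty:R_\sigma\to R_{\bar\sigma}$ is the infinite Frobenius. The matrices of $F_\infty$ are compatible with tensor operations.

The squared volume of $F^1H_\dR(\Ad\Pi)$ is the Gram determinant $|\det(x_i,\ov{x_j})|$ of a rational basis \cite[\S2.2]{PV}. The polarization identifies $H_\dR/F^0$ rationally with the dual of $F^1$. Betti conjugation differs from $F_\infty$ by de Rham conjugation, which preserves $\Qb$-structures. Therefore
\begin{equation}\label{vol}
|\vol F^1H_\dR(\Ad\Pi)|^2\approx Q(F^1\Ad\Pi).
\end{equation}

\begin{lem}\label{hodge}
Suppose that $R_\sigma=U^+\oplus U^-$, where $U^+$ has Hodge types $p>q$ and $U^-$ has types $p<q$. Then every nonzero critical value $\ell$ of $L(R,s)$ satisfies $|\ell|^2\approx Q(U^+)/Q(U^-)$, with a power of $\pi$ depending only on the Hodge numbers and the critical point.
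\end{lem}

\begin{proof}
After a Tate twist the critical point is $0$. Let $\delta$ and $\delta'$ be the absolute determinants of Betti bases in de Rham bases, for $R_\sigma$ and $R_{\bar\sigma}$. The polarization gives $\delta\delta'\approx1$. Since $F_\infty$ preserves Betti structures, $Q(U^+)Q(U^-)\approx\delta'/\delta\approx\delta^{-2}$.

The period $c^+(\Res_{F/\bQ}R)$ is the determinant of $x\mapsto x+F_\infty x$ modulo $U^+\oplus F_\infty U^-$, from a Betti basis of $R_\sigma$ to a de Rham basis. This map is $(x^+,x^-)\mapsto(F_\infty x^+,x^-)$. So $|c^+|\approx\delta\,Q(U^+)$. Square this and apply Deligne's conjecture.
\end{proof}

In (U), a motive $R$ of rank one and type $(p,q)$ attached to a Hecke character of $F$ satisfies
\begin{equation}\label{CM}
Q(R_\sigma)\approx\varpi^{2(p-q)}.
\end{equation}
For a CM elliptic curve this is Legendre's relation, and tensor operations give it for the usual motives of Hecke characters. Any other motive attached to the same character has the same $Q$: apply Lemma \ref{hodge} to a twist having a critical point in the range of absolute convergence.

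\begin{prop}\label{propC}
Relation \eqref{C} holds.
\end{prop}

\begin{proof}
Let $R$ be the twist of $M_F$ corresponding to $\Pi_F\otimes\xi^{-1}$. Like $M$, it has two Hodge components. By Proposition \ref{propA}, for a suitable choice of $\sigma$, the values of $p-q$ on $R_\sigma$ are
\[
(2w-1,\,2w-1,\,-1,\,-1)\ \text{ in (S)},\qquad(2w-1,\,-1,\,-1)\ \text{ in (U)}.
\]
So the two components are $U^+$ and $U^-$. Write $Q_\pm=Q(U^\pm)$. Lemma \ref{hodge} gives $L^2\approx Q_+/Q_-$.

In (S), let $M^\pm$ be the corresponding components of $M$. They have equal rank, so the twist cancels in $Q_+/Q_-$. As $M$ is defined over $\bQ$, the involution $F_\infty$ exchanges them, and $Q(M^+)Q(M^-)\approx1$. Thus $L\approx Q(M^+)$, and
\[
Q(F^1\Ad\Pi)\approx Q(\Sym^2M^+)\approx Q(M^+)^3\approx L^3 .
\]
In (U) we have $F^1\Ad\Pi=\Hom(U^-,U^+)$. By \eqref{CM} for $\det R$, we have $Q_+Q_-\approx\varpi^{2(2w-3)}$. Thus
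\[
Q(F^1\Ad\Pi)\approx Q_+^2/Q_-=(Q_+/Q_-)^{3/2}(Q_+Q_-)^{1/2}\approx L^3\varpi^{2w-3}.
\]
In both cases \eqref{vol} concludes.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{propA}, \ref{propB} and \ref{propC} give
\[
\frac{\|f_\hol\|^2}{\|f_\gen\|^2}\approx\frac{A^2}{|Z_\infty|^2\,\varpi^{2w-3}L^3}
\approx\frac{1}{|Z_\infty|^2}\cdot\frac{A^2}{|\vol F^1H_\dR(\Ad\Pi)|^2}.\qedhere
\]
\end{proof}

\begin{rmk}
Assume also Beilinson's conjecture for $\Ad\Pi$. Then its motivic cohomology $\mathcal M$ is a line of volume $\approx A/|\vol F^1H_\dR(\Ad\Pi)|$ \cite[Lemma 2.2.2]{PV}. The theorem therefore gives the isometry $\mathcal M^*\otimes H^0\cong H^1$ of \cite[Conjecture 1]{Oh}, up to the same archimedean factor.
\end{rmk}

\appendix
\section{The local integrals}\label{local}

\begin{lem}\label{alphap}
For algebraic vectors, $\alpha_p$ is algebraic.
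\end{lem}

\begin{proof}
The inner integral $J(t)$ in \eqref{GGP} is a finite sum of algebraic numbers. This suffices if $T_p$ is compact. Otherwise $T_p=\bQ_p^\times$ and $J(t^{-1})=\ov{J(t)}$. We claim that, for small $|t|$, $J(t)$ is a character times $\langle t\varphi_1,\varphi_2\rangle$, with $\varphi_1,\varphi_2\in\Pi_p$ independent of $t$. Granting this, the integrals of $J$ over $p^j\mathbb Z_p^\times$ satisfy a linear recurrence for large $j$, by Casselman's asymptotics of matrix coefficients \cite[\S4]{Cas}. Their generating series is then a rational function over $\Qb$, so their convergent sum is algebraic.

In (S), take coordinates in which $\psi_S(n)=\psi(x_{12})$ and
\[
n(x_{11},x_{12},x_{22})\,t=n(x_{11},x_{12},0)\;t\;n(0,0,tx_{22}).
\]
Let $K_0$ be a deep principal congruence subgroup of the Levi fixing $\varphi_p$. The function $\langle nt\varphi_p,\varphi_p\rangle$ of $n$ is invariant under conjugation by $K_0\cap tK_0t^{-1}$. Averaging $\psi_S$ over this group restricts $x_{11}$, $x_{12}$ and $tx_{22}$ to lattices independent of $t$. Integrating the two outer factors gives the claim.

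In (U), we have $G_p=\GL_3$ and $t=\diag(1,t,1)$. In terms of elementary matrices,
\[
nt=e_{23}(y)e_{13}(z)e_{12}(x)\,t=e_{23}(y)e_{13}(z)\;t\;e_{12}(tx).
\]
The matrix coefficient of the Weil representation is a character of $t$ times
\[
\int\psi(m(z+ry))\,\phi(tr+tx)\,\ov{\phi(r)}\,dr .
\]
For small $|t|$ this is $\psi(mz)\phi(tx)$ times a fixed Schwartz function of $y$. Averaging over conjugation by $\diag(1,1,a)$, with $a$ near $1$, bounds $z$ independently of $t$. The claim follows as before.
\end{proof}

\begin{lem}\label{alphainf}
For the vectors in Proposition \ref{propA}, $\alpha_\infty\approx e^{-4\pi(d-1)}$.
\end{lem}

\begin{proof}
Conjugation by $a$ reduces us to $S=1_2$ or $m=1$, and changes measures by algebraic factors. The integrand is invariant under $T(\bR)$. The matrix coefficient of $f$ is given by the reproducing kernel, and the regularized integral is a Fourier transform.

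In (U), the integral is
\[
\int_\bC\int_\bR\Bigl(1+\frac{|u|^2-ix}2\Bigr)^{-w-1}e(-x)\,e^{-2\pi|u|^2}\,dx\,du=\frac{(4\pi)^{w+1}}{4\,w!}\,e^{-4\pi}.
\]
In (S), the coefficient at $n(x)$ is $(\det y)^{-w-1}(\frac12\tr y)^{w-1}$, where $y=1_2-ix/2$. Siegel's formula gives $(\det y)^{-w-1}=\kappa\int_{r>0}e^{-\tr ry}(\det r)^{w-1/2}dr$ with $\kappa\approx1$. Hence the Fourier transform at $1_2$ is
\[
\approx e^{-\tr r}(\partial_{11}+\partial_{22})^{w-1}(\det r)^{w-1/2}\Big|_{r=4\pi1_2}=\frac{(2w-1)!}{w!}(4\pi)^we^{-8\pi}.\qedhere
\]
\end{proof}

\begin{lem}\label{zeta}
$Z_\infty\neq0$.
\end{lem}

\begin{proof}
In (S), Moriyama's formula \cite[Proposition 8]{Mor} evaluates \eqref{Z} as a nonzero multiple of
\[
L(\tfrac w2,\Pi_\infty)\,L(1-\tfrac w2,\Pi_\infty)=\Gamma_\bC(w)^2\,\Gamma_\bC(1)^2 .
\]
See \cite[\S8.5]{LPSZ}, and \cite{LR} for an account that includes limits of discrete series.

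In (U) we repeat a calculation of Koseki and Oda \cite{KO}, to make clear that it covers the limit. Let $E_{ij}$ be the matrix units for an orthonormal basis. Let $v_0$ have weight $(0,w;0)$ and put $v_j=E_{12}^jv_0$, so that $v$ is a multiple of $v_1$. By Blattner's formula, the $K$-types $(w,1;-1)$ and $(w-1,0;1)$ do not occur in the generic representation. This gives
\[
E_{23}v_{j+1}=(w-j)E_{13}v_j,\qquad E_{31}v_1=-wE_{32}v_0 .
\]
Let $W_j(t)$ be the Whittaker function of $v_j$ on the split torus. There $E_{13}+E_{31}$ acts as $D=t\,d/dt$. The elements $E_{12}+E_{32}$, $E_{21}-E_{23}$ and $E_{11}-E_{13}+E_{31}-E_{33}$ of $\operatorname{Lie}(N)_\bC$ act as $bt$, $\bar bt$ and $0$, for a constant $b\ne0$. The relations become
\[
w(D-2)W_0=-2\bar bt\,W_1,\qquad(D-2w-1)W_1=-2wbt\,W_0,
\]
and they express each $W_{j+1}$ through $W_j$. So $W_1\neq0$, since otherwise every $W_j$ would vanish. Eliminating $W_0$ gives $(D-3)(D-2w-1)W_1=4|b|^2t^2W_1$. By moderate growth, $W_1$ is a multiple of $t^{w+2}K_{w-1}(2|b|t)$. This function is positive, and its integral in \eqref{Z} converges.
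\end{proof}

\begin{thebibliography}{LPSZ}
\bibitem[Art]{Art} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[Bar]{Bar} E. M. Baruch, \emph{On the gamma factors attached to representations of $U(2,1)$ over a $p$-adic field}, Israel J. Math. 102 (1997).
\bibitem[BLX]{BLX} P. Boisseau, W. Lu and H. Xue, \emph{The global Gan--Gross--Prasad conjecture for Fourier--Jacobi periods on unitary groups III: Proof of the main theorems}, arXiv:2601.01738. Part I is arXiv:2404.07342.
\bibitem[Cas]{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[Del]{Del} P. Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, Part 2, 1979.
\bibitem[FM]{FM} M. Furusawa and K. Morimoto, \emph{On the Gross--Prasad conjecture with its refinement for $(\mathrm{SO}(5),\mathrm{SO}(2))$ and the generalized B\"ocherer conjecture}, Compos. Math. 160 (2024), arXiv:2205.09503.
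\bibitem[GPS]{GPS} S. Gelbart and I. Piatetski-Shapiro, \emph{Automorphic forms and $L$-functions for the unitary group}, Lecture Notes in Math. 1041, 1984.
\bibitem[Ha89]{Ha89} M. Harris, \emph{Functorial properties of toroidal compactifications of locally symmetric varieties}, Proc. London Math. Soc. 59 (1989).
\bibitem[Ha90]{Ha90} M. Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. 32 (1990).
\bibitem[Ha97]{Ha97} M. Harris, \emph{$L$-functions and periods of polarized regular motives}, J. Reine Angew. Math. 483 (1997).
\bibitem[HP]{HP} A. Horawa and K. Prasanna, \emph{Motivic action for Siegel modular forms}, arXiv:2307.04115.
\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, 2001.
\bibitem[KO]{KO} H. Koseki and T. Oda, \emph{Whittaker functions for the large discrete series representations of $SU(2,1)$ and related zeta integrals}, Publ. RIMS 31 (1995).
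\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).
\bibitem[LPSZ]{LPSZ} D. Loeffler, V. Pilloni, C. Skinner and S. L. Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\mathrm{GSp}_4$}, Duke Math. J. 170 (2021), arXiv:1905.08779.
\bibitem[LR]{LR} D. Loeffler and \'O. Rivero, \emph{Algebraicity of $L$-values for $\mathrm{GSp}_4\times\GL_2$ and $\mathrm{GSp}_4\times\GL_2\times\GL_2$}, arXiv:2303.16114.
\bibitem[Mor]{Mor} T. Moriyama, \emph{Entireness of the spinor $L$-functions for certain generic cusp forms on $GSp(2)$}, Amer. J. Math. 126 (2004).
\bibitem[Nov]{Nov} M. Novodvorsky, \emph{Automorphic $L$-functions for the symplectic group $GSp_4$}, Proc. Sympos. Pure Math. 33, Part 2, 1979.
\bibitem[Oh]{Oh} G. Oh, \emph{Coherent cohomology of Shimura varieties, motivic cohomology, and archimedean $L$-packets}, arXiv:2211.17233.
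\bibitem[PSS]{PSS} A. Pitale, A. Saha and R. Schmidt, \emph{Lowest weight modules of $\mathrm{Sp}_4(\bR)$ and nearly holomorphic Siegel modular forms}, Kyoto J. Math. 61 (2021).
\bibitem[PV]{PV} K. Prasanna and A. Venkatesh, \emph{Automorphic cohomology, motivic cohomology, and the adjoint $L$-function}, Ast\'erisque 428 (2021).
\bibitem[Rog]{Rog} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, 1990.
\bibitem[Shi]{Shi} G. Shimura, \emph{The arithmetic of automorphic forms with respect to a unitary group}, Ann. of Math. 107 (1978).
\bibitem[Su]{Su} J. Su, \emph{Coherent cohomology of Shimura varieties and automorphic forms}, arXiv:1810.12056.
\end{thebibliography}
\end{document}
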